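\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\x}{\times}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SL}{\operatorname{SL}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Resolutions that preserve the topology]{Resolutions of symplectic orbifolds that preserve the topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact symplectic orbifold of any dimension can be resolved without changing its
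underlying space if and only if its isotropy groups are generated by complex reflections.
In dimension $4$ the same condition decides whether the homotopy type can be preserved.
In every higher dimension it does not: there are projective orbifolds, homeomorphic to no
smooth manifold, with symplectic resolutions that are homotopy equivalences.
\end{abstract}

\maketitle

\section{Introduction}

Symplectic orbifolds are resolved mostly in order to obtain symplectic manifolds with prescribed
topology. It is therefore natural to ask when a resolution has to change the topology at all.
In complex geometry the theorem of Chevalley, Shephard and Todd gives the answer:
the quotient $\CC^n/G$ is smooth exactly when $G$ is generated by complex reflections.
This paper proves a symplectic counterpart, and shows where the analogy stops.

The resolution problem goes back to Gromov \cite{Gr}. Isolated singularities were treated in
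\cite{MW,CFM}, reductions by circle actions in \cite{NP}, and disjoint strata of constant isotropy in
\cite{MR}. In dimension $4$, Chen \cite{Ch} and Mart\'in-Merch\'an and Rojo \cite{MMR} resolved
all symplectic orbifolds. Both proofs begin by erasing the isotropy of codimension $2$ while keeping
the topological space fixed, and both use that the isotropy surfaces meet only at isolated points.
In higher dimensions the strata are nested to arbitrary depth, and there need not be a complex
structure near any of them. For K\"ahler quotients one can smooth potentials as in \cite{Va}; see
\cite{Pe} for symmetric products of surfaces.

All orbifolds are effective and connected. Let $(X,\omega)$ be a compact symplectic orbifold with
isotropy set $\Sigma$, and let $N$ be a neighbourhood of $\Sigma$. A \emph{resolution supported in $N$}
is a closed symplectic manifold $(\tilde X,\tilde\omega)$ with a continuous surjection
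$\pi\colon\tilde X\to X$ which is a symplectomorphism over $X-K$, for some compact set $K$ with
$\Sigma\subset K\subset N$. Nothing is assumed about $\pi$ over $K$; in particular it need not be
modelled on a holomorphic map. Recall that $\pi$ is \emph{cell-like} if each fibre is null-homotopic in each of
its neighbourhoods. This holds if the fibres are contractible.

The main result is:

\begin{theorem}\label{thm:main}
For a compact symplectic orbifold $(X,\omega)$ of any dimension, the following are equivalent.
\begin{enumerate}
\item All the isotropy groups of $X$ are generated by complex reflections.
\item Every neighbourhood of $\Sigma$ supports a resolution $\pi$ which is a homeomorphism and
satisfies $[\tilde\omega]=\pi^*[\omega]$.
\item Every neighbourhood of $\Sigma$ supports a cell-like resolution.
\end{enumerate}
If $\dim X=4$, they are also equivalent to:
\begin{enumerate}
\item[(4)] Every neighbourhood of $\Sigma$ supports a resolution which is a homotopy equivalence.
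\end{enumerate}
\end{theorem}

The construction behind Theorem \ref{thm:main} applies to every symplectic orbifold.
For a finite unitary group $G$, let $G^*\lhd G$ be the subgroup generated by its complex reflections.

\begin{theorem}\label{thm:erase}
Let $(X,\omega)$ be a compact symplectic orbifold and $N$ a neighbourhood of $\Sigma$. There is a
symplectic orbifold $(\widehat X,\widehat\omega)$ with the same underlying space such that:
\begin{enumerate}
\item If $G$ is the isotropy group of a point in $X$, then $G/G^*$ is its isotropy group in $\widehat X$.
The isotropy set of $\widehat X$ has codimension at least $4$.
\item The identity $X\to\widehat X$ is smooth, it is a symplectomorphism outside a compact subset of $N$, and
$[\widehat\omega]=[\omega]$.
\end{enumerate}
Up to symplectomorphism, the result of the construction depends only on $(X,\omega)$.
\end{theorem}

A projective resolution of a singular normal projective variety is never a homotopy equivalence, since
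it contracts a curve. Symplectic resolutions behave differently from dimension $6$ on.

\begin{theorem}\label{thm:homotopy}
For each $n\geq3$ there is a simply connected projective orbifold $X$ of real dimension $2n$ such that:
\begin{enumerate}
\item $X$ is a topological manifold and admits no smooth structure.
\item For an orbifold K\"ahler form on $X$, every neighbourhood of $\Sigma$ supports a resolution which is a
homotopy equivalence.
\end{enumerate}
\end{theorem}

These theorems start from a given symplectic orbifold. They do not settle the larger question
of which closed manifolds of dimension at least $6$ are symplectic; see \cite{Gh} for its status.

Several ideas come from earlier work. The normal charts of section \ref{sec:orb} are a version of the
regularizations in \cite{FMZ} and of the straightened normal structures in \cite{BX,AB}.
Potentials are patched by Richberg's method \cite{Ri}, and are coupled to a connection as
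in \cite{MR,MMR}. Lemma \ref{lem:poincare} is a special case of Lange's classification of the orbifolds
that are homology manifolds \cite{La}. The twisting in section \ref{sec:examples} is
in the spirit of knot surgery \cite{FS}.

The paper is organized as follows. Section \ref{sec:orb} constructs compatible linear models around
all the isotropy strata. Section \ref{sec:local} constructs compatible K\"ahler potentials for all finite unitary groups.
Theorems \ref{thm:erase} and \ref{thm:main} are proved in section \ref{sec:resolution}, and
Theorem \ref{thm:homotopy} in section \ref{sec:examples}.

\section{Symplectic orbifolds}\label{sec:orb}

We refer to \cite{MR,MMR} for the basic definitions.

\subsection{Unitary groups}

Let $V$ be a Hermitian vector space and $G<\U(V)$ a finite group. We write $V^G$ for the fixed subspace,
$V_G$ for its orthogonal complement, and $G_v$ for the stabilizer of $v$. A complex reflection is an element
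whose fixed subspace is a hyperplane. We use two classical facts.
\begin{itemize}
\item The $G^*$-invariant polynomials form a polynomial algebra, so $V/G^*$ is a complex manifold
isomorphic to $\CC^{\dim V}$ \cite{ST,Chev}.
\item The stabilizer of $v$ in $G^*$ is generated by reflections, so it equals $(G_v)^*$ \cite{St}.
\end{itemize}
If the basic invariants are chosen to span a $G$-invariant subspace, then $G/G^*$ acts linearly on $V/G^*$.
The stabilizer of the class of $v$ is $G_v/(G_v)^*$. It is trivial whenever $\dim_\CC V_{G_v}\leq1$.
Hence this action is free outside a set of real codimension at least $4$.

\subsection{Normal charts}

For a function $f$ on a complex manifold put $d^cf=-\frac14\,df\circ\ii$, so that $dd^c|v|^2$ is the standard
symplectic form of $V$. Let $U$ be a manifold and $A$ a $1$-form on $U$ with values in $\mathfrak u(V)$.
For $f\colon V\to\RR$ define a $1$-form on $U\x V$ by
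$$
d^c_Af=(d^cf)_v(dv+Av).
$$

\begin{definition}
A \emph{normal chart} of $(X,\omega)$ is an orbifold chart $U\x B$ with group $G<\U(V)$, where $V^G=0$,
$B\subset V$ is a ball centred at $0$, $G$ acts trivially on $U$, and
\begin{equation}\label{eq:normal}
\omega=\omega_U+d\,d^c_A|v|^2 .
\end{equation}
Here $\omega_U$ is a symplectic form on $U$ and the values of $A$ commute with $G$.
The chart is \emph{centred} at the points of $U\x\{0\}$.
Two normal charts centred at $x$ are \emph{compatible at $x$} if the change of charts near $x$ has the form
\begin{equation}\label{eq:change}
(u,v)\longmapsto(f(u),a(u)v),\qquad a(u)\ \text{unitary}.
\end{equation}
\end{definition}

Contracting \eqref{eq:normal} with the radial vector field of $V$ gives $2\,d^c_A|v|^2$, and this form determines $A$.
So under a change \eqref{eq:change} the form $A$ transforms as a connection.

A normal chart \emph{induces} a normal chart centred at each of its points $(u_0,v_0)$.
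Indeed, put $H=G_{v_0}$. The values of $A$ preserve the splitting $V=V^H\oplus V_H$, so
$d^c_A|v|^2$ is the sum of two corresponding terms. We absorb a neighbourhood of $v_0$ in $V^H$ into the factor $U$,
and keep $V_H$ as the fibre. This operation is transitive.

The maps $a(u)$ in \eqref{eq:change} intertwine the two groups through a fixed isomorphism.
Hence they preserve these splittings, and charts that are compatible at $x$ induce compatible charts at all points near $x$.

A \emph{normal structure} on an open subset of $X$ is a cover by normal charts, any two of which induce
compatible charts at each common point. By the last remark, the set where two normal structures agree is open.

\begin{proposition}\label{prop:normal}
Every compact symplectic orbifold has a normal structure.
\end{proposition}

\begin{proof}
Let $X_j$ be the closed set of points whose isotropy group has a fixed set of real dimension at most $j$ in a chart.
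Suppose that a normal structure is given on an open set $O\supset X_{j-1}$; for $j=0$ take $O=\emptyset$.
The set $S=X_j-X_{j-1}$ is a manifold, closed in $X-X_{j-1}$. Let $\nu\to S$ be its symplectic normal orbibundle.
Choose open sets with
$$
X_{j-1}\subset O_1\subset\overline{O_1}\subset O_2\subset\overline{O_2}\subset O .
$$

By \eqref{eq:change}, the charts centred at points of $S\cap O$ define three objects over $S\cap O$:
a Hermitian structure on $\nu$ compatible with $\omega$, a unitary connection $A$, and a germ $\tau_0$ of tubular
neighbourhood. Extend the first two from $S\cap\overline{O_2}$ to $S$. This is possible because they are sections of
bundles with contractible fibres. We obtain a closed form
$$
\Omega=\omega|_S+d\,d^c_A|v|^2
$$
on $\nu$. It agrees with $\omega$ on $TX|_S$, and it equals $\tau_0^*\omega$ near $S\cap O_2$.

Next we extend $\tau_0$. The connection and a metric on $S$ give a metric on $\nu$ for which the straight lines
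in the fibres are geodesics. Choose an orbifold metric on $X-X_{j-1}$ that equals its image under $\tau_0$ near
$S\cap\overline{O_2}$. The normal exponential map is a tubular neighbourhood $\tau$ of $S$, equal to $\tau_0$ near $S\cap O_2$.

The radial homotopy operator gives a primitive of $\tau^*\omega-\Omega$. It vanishes to second order along $S$,
and identically near $S\cap O_2$. Moser's argument therefore corrects $\tau$ so that $\tau^*\omega=\Omega$ near $S$,
without changing it near $S\cap O_2$. Local unitary trivializations of $\nu$ now give a normal structure on a
neighbourhood $O'$ of $S$.

The old and the new structures agree on an open set $Z\supset S\cap O_2$. The closed set
$C=\overline{O_1}-Z$ misses $S$, and $O_1\cap(O'-C)\subset Z$. So the two structures glue on $O_1\cup(O'-C)$,
which contains $X_j$. The induction ends at $j=\dim X$.
\end{proof}

\section{The local models}\label{sec:local}

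We shall work with families of functions or forms depending on a small parameter $\e>0$.
Two families \emph{agree at $x$} if there are a neighbourhood of $x$ and an $\e_0>0$ such that they coincide
on that neighbourhood for all $\e<\e_0$. Families that agree at every point of a compact set coincide near
that set for small $\e$.

\begin{lemma}\label{lem:glue}
Let $\{O_i\}$ be an open cover of a compact orbifold, and let $f_{i,\e}$ be families on $O_i$ that agree
at every point of the overlaps. Then for small $\e$ there is a global family $f_\e$ that agrees with $f_{i,\e}$ at every
point of $O_i$. Moreover $f_\e=f_{i,\e}$ on the members $O_i'\subset O_i$ of a finite open cover independent of $\e$.
\end{lemma}

\begin{proof}
Take a finite open cover with $\overline{O_i'}\subset O_i$. For small $\e$ the families coincide on
the finitely many compact sets $\overline{O_i'}\cap\overline{O_j'}$.
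\end{proof}

The next proposition chooses potentials for all groups at once. Far from the origin, the potential of a group
is equal to that of a stabilizer.

\begin{proposition}\label{prop:potential}
One can assign to each finite unitary group $G<\U(V)$ a smooth function $\psi_G\colon V\to\RR$, with $\psi_G=0$ for $G$ trivial, so that:
\begin{enumerate}
\item $\psi_G$ is the pullback of the function assigned to $G<\U(V_G)$, and
$\psi_{aGa^{-1}}(av)=\psi_G(v)$ for every unitary isomorphism $a$.
\item $\psi_G$ and $d\psi_G$ are bounded.
\item $u_G=|v|^2+\psi_G$ descends to a smooth strictly plurisubharmonic function on $V/G^*$.
\item For each $v_0\in V$, the families $\psi_G(v/\e)$ and $\psi_{G_{v_0}}(v/\e)$ agree at $v_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $\dim V_G$. It suffices to treat one group in each conjugacy class, with $V^G=0$ and $V\neq0$,
and to produce a function invariant under its normalizer $\mathcal N<\U(V)$.
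The functions $\psi_{G_v}$ with $v\neq0$ are already defined.

For $v$ in the unit sphere $S(V)$, consider the open set $O_v=\{w\in S(V): G_w\subset G_v\}$ and the family
$\psi_{G_v}(w/\e)$ on it. By (4) for $G_v$, this family agrees at $w_0\in O_v$ with $\psi_{G_{w_0}}(w/\e)$.
So Lemma \ref{lem:glue} applies. It gives a function $\psi'$ outside a ball of $V$, which equals
$\psi_{G_{v_i}}$ on finitely many open cones covering $V-\{0\}$. In particular $\psi'$ satisfies (2), and it satisfies
(4) at every $v_0\neq0$.

At a point $w$ of the $i$-th cone, the groups $G^*$ and $(G_{v_i})^*$ have the same stabilizer $(G_w)^*$.
So $V/(G_{v_i})^*\to V/G^*$ is a local biholomorphism there. Thus $|v|^2+\psi'$ is locally the pullback of a smooth strictly
plurisubharmonic function on $V/G^*$.

We claim that $\psi'$ is $\mathcal N$-invariant outside a larger ball. Fix $(a_0,w_0)\in\mathcal N\x S(V)$.
The centralizer of $G$ is open in $\mathcal N$, so $aG_{w_0}a^{-1}=G_{a_0w_0}$ for $a$ near $a_0$. For
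$(a,w)$ near $(a_0,w_0)$ and small $\e$ we get
$$
\psi'(aw/\e)=\psi_{G_{a_0w_0}}(aw/\e)=\psi_{G_{w_0}}(w/\e)=\psi'(w/\e).
$$
The claim follows because $\mathcal N\x S(V)$ is compact.

It remains to fill in the ball. Take $r$ so large that all of the above holds for $|v|>r/2$, and that $|\psi'|\leq r^2/4$.
Let $q\geq0$ be an $\mathcal N$-invariant strictly plurisubharmonic function on $V/G^*\cong\CC^{\dim V}$, obtained by
averaging the square of the norm. Scale it so that $q\leq r^2/4$ for $|v|\leq2r$. Define
$$
u_G=\begin{cases}
2r^2+q, & |v|\leq r,\\
\widetilde{\max}\,\bigl(2r^2+q,\ |v|^2+\psi'\bigr), & r\leq|v|\leq2r,\\
|v|^2+\psi', & |v|\geq2r.
\end{cases}
$$
Here $\widetilde{\max}$ is a regularized maximum \cite[Lemma I.5.18]{De}. It is smooth, convex and non-decreasing in each variable,
its partial derivatives add up to $1$, and we take it equal to the maximum when its arguments differ by more than $r^2/2$.
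It therefore preserves strict plurisubharmonicity. On $|v|=r$ the first argument exceeds the second by at least $3r^2/4$.
On $|v|=2r$ the second exceeds the first by at least $3r^2/2$. So $u_G$ is smooth on $V/G^*$, and
$\psi_G=u_G-|v|^2$ has the required properties.
\end{proof}

\section{Resolution}\label{sec:resolution}

Fix a normal structure on $X$. We first construct the orbifold $\widehat X$, then its symplectic form, and then
prove uniqueness. These three steps prove Theorem \ref{thm:erase}. The last subsection deduces Theorem \ref{thm:main}.

\subsection{Construction of $\widehat X$}

Replace each normal chart $U\x B$ with group $G$ by the chart
$$
U\x(B/G^*)\quad\text{with group}\quad G/G^* .
$$
The quotient space is unchanged. We check that the new charts are smoothly compatible.

First consider the chart induced at a point with stabilizer $H$. The map $V/H^*\to V/G^*$ is a local biholomorphism at that point,
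and it identifies $H/H^*$ with the stabilizer in $G/G^*$. So it defines an embedding of the new charts.

Next consider a change of the form \eqref{eq:change}, and let $P$ be a basic invariant of the reflection subgroup of the second chart.
Then $P(a(u)v)$ is a $G^*$-invariant polynomial in $v$, of fixed degree and with coefficients smooth in $u$.
It is therefore a polynomial in the basic invariants of $G^*$, with coefficients smooth in $u$. The same holds for the inverse change.

This defines $\widehat X$. By section \ref{sec:orb} it satisfies (1) of Theorem \ref{thm:erase}.
The identity $X\to\widehat X$ is smooth, and it is a diffeomorphism on $X-\Sigma$.

\subsection{Symplectic form on $\widehat X$}

Put $\psi_{G,\e}(v)=\e^2\psi_G(v/\e)$ and $u_\e(v)=\e^2u_G(v/\e)$.
On each normal chart consider the $G$-invariant $1$-form $d^c_A\psi_{G,\e}$.

This form is preserved by the changes \eqref{eq:change}, by Proposition \ref{prop:potential}(1) and because $A$ is a connection.
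At a point with stabilizer $H$ it agrees with $d^c_A\psi_{H,\e}$, by Proposition \ref{prop:potential}(4).
The latter is the form attached to the induced chart, since $\psi_H$ depends only on the component in $V_H$ and
$A$ preserves the splitting. Hence Lemma \ref{lem:glue} gives a global orbifold $1$-form $\alpha_\e$ on $X$.

The family $\alpha_\e$ agrees with $0$ at every point of $X-\Sigma$. So its support lies in $N$ for small $\e$. Define
$$
\omega_\e=\omega+d\alpha_\e .
$$

\begin{proposition}\label{prop:form}
For small $\e$, the form $\omega_\e$ is the pullback of a symplectic form $\widehat\omega$ on $\widehat X$.
\end{proposition}

\begin{proof}
It suffices to work on a relatively compact part of a normal chart, since finitely many of these cover $X$.
There, for small $\e$,
$$
\omega_\e=\omega_U+d\,d^c_Au_\e=\omega_U+d\big(d^cu_\e+\la\mu_\e,A\ra\big),
$$
where $\la\mu_\e,\xi\ra=d^cu_\e(\xi_V)$, and $\xi_V$ is the vector field generated by an element $\xi$ of the Lie algebra of
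the centralizer of $G$. This centralizer acts holomorphically on $V/G^*$ and preserves the smooth function $u_\e$.
So $\mu_\e$ is smooth on $V/G^*$, and the formula defines a smooth closed form $\widehat\omega$ on the new chart.
These local forms match, because they do so on the dense set $X-\Sigma$.

By Cartan's formula, $\iota_{\xi_V}dd^cu_\e=-d\la\mu_\e,\xi\ra$. Thus $\widehat\omega$ is a minimal coupling form.
The horizontal distribution of $A$ is $\widehat\omega$-orthogonal to the fibres. On the fibres $\widehat\omega$ restricts to
$dd^cu_\e$, and on the horizontal distribution to $\omega_U+\la\mu_\e,F_A\ra$, where $F_A$ is the curvature.

The first of these forms is K\"ahler, by Proposition \ref{prop:potential}(3).
For the second, let $\mu_0$ be defined as $\mu_\e$ but with the potential $|v|^2$. The form
$\omega_U+\la\mu_0,F_A\ra$ is non-degenerate, because it is the horizontal part of $\omega$.
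By Proposition \ref{prop:potential}(2) we have $|d\psi_{G,\e}|\leq C\e$, and hence
$$
|\mu_\e-\mu_0|\leq C'\e\,|v| .
$$
So the horizontal part of $\widehat\omega$ is non-degenerate for small $\e$.
\end{proof}

The de Rham cohomology of an orbifold is the real cohomology of its underlying space, naturally for smooth maps.
Since $\omega_\e-\omega$ is exact, $[\widehat\omega]=[\omega]$. This proves (2) of Theorem \ref{thm:erase}.

\subsection{Uniqueness}

Fix the normal structure. A convex combination of two systems of functions as in Proposition \ref{prop:potential}
is another such system, and the bound on $\e$ can be taken uniform along the segment.
So different potentials and different small values of $\e$ give forms on $\widehat X$ joined by a path of
cohomologous symplectic forms. They are symplectomorphic by Moser's theorem.

Now take two normal structures, and regard them as constant families near the two ends of $X\x[0,1]$.
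Repeat the proof of Proposition \ref{prop:normal} on $X\x[0,1]$. The parameter is included in the factor $U$,
forms and connections are taken along the slices $X\x\{t\}$, and the induction starts from the closed set
$X_{-1}=X\x\{0,1\}$. Each step is an extension of sections, an exponential map or a Moser flow, so it can be carried out
smoothly in $t$. We obtain a normal structure with a parameter, which restricts to the given ones at $t=0,1$.

The two preceding subsections then produce a compact orbifold with a submersion onto $[0,1]$, and a smooth family of symplectic forms on
its fibres. Their classes are the restrictions of a single class on $X\x[0,1]$. A lift of $\partial_t$ trivializes the family, and
Moser's theorem applies again. This completes the proof of Theorem \ref{thm:erase}.

\subsection{Proof of Theorem \ref{thm:main}}

Theorem \ref{thm:erase} shows that (1) implies (2). Clearly (2) implies (3) and (4).
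For the converses, let $I<\SU(2)$ be the binary icosahedral group and $P=S^3/I$ the Poincar\'e sphere.
It bounds the $E_8$ plumbing $E$, which is simply connected and has an even intersection form of signature $-8$.
We use the following results.
\begin{itemize}
\item[(a)] $P$ bounds no compact oriented smooth $4$-manifold $W$ with $H_1(W)=H_2(W)=0$. Otherwise gluing $W$ to $E$ would
contradict Rochlin's theorem.
\item[(b)] $(\CC^2/I)\x\RR$ is a topological manifold, by the double suspension theorem \cite{Ca}.
\item[(c)] A proper cell-like map between Euclidean neighbourhood retracts is a homotopy equivalence over every open set \cite{Lac}.
If the source and the target are topological manifolds without boundary of dimension at least $5$, they are homeomorphic \cite{Si}.
\item[(d)] In a triangulated topological manifold of dimension at least $5$, weight each simplex of codimension $4$ by the
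Rochlin invariant of its link. The resulting locally finite mod $2$ cycle is Poincar\'e dual to the Kirby--Siebenmann class;
see \cite{GS} and the account in \cite{Man}. If this class is non-zero, the manifold has no smooth structure.
The Rochlin invariant of $P$ is $1$.
\end{itemize}

\begin{lemma}\label{lem:poincare}
Let $G<\U(V)$ be finite, with $G\neq G^*$ and $G_v=(G_v)^*$ for all $v\neq0$.
If $(V-\{0\})/G$ has the integral homology of $V-\{0\}$, then $V=\CC^2$ and $G$ is conjugate to $I$.
\end{lemma}

\begin{proof}
Put $m=\dim V$ and $\Gamma=G/G^*$. We have $m\geq2$, because finite subgroups of $\U(1)$ are generated by reflections.
The group $\Gamma$ acts linearly on $V/G^*$, and freely outside the origin. So $S^{2m-1}/\Gamma$ is a homology sphere, and
$H_i(\Gamma)=0$ for $0<i<2m-1$.

The only non-trivial perfect group with a free linear action on a sphere is $\SL(2,5)\cong I$
\cite[Chapter 6]{Wo}. Since $H_3(I)=\ZZ_{120}$, we get $m=2$.

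Let $Z$ be the group of scalars in $G$. It maps into the centre of $\Gamma$, so the finite group $G/Z<\SO(3)$ surjects onto $A_5$.
Hence $G/Z=A_5$. If $G^*\neq1$, its image in this simple group is non-trivial and normal. Then $G=G^*Z$, and $\Gamma$ would be abelian.
Therefore $G^*=1$. The group $G\cong I$ is perfect, so it lies in $\SU(2)$.
\end{proof}

\begin{proof}[Proof that (3) implies (1)]
Let $\pi$ be a cell-like resolution and $\dim X=2n$. By (c) and duality in $\tilde X$,
$$
H_i(X,X-\{x\})\cong H_i(\tilde X,\tilde X-\pi^{-1}(x))\cong\check H^{2n-i}(\pi^{-1}(x)).
$$
Cell-like sets have the \v Cech cohomology of a point. So $X$ has the local homology of a manifold.

Suppose that (1) fails. Choose a normal chart $U\x B$ with $G\neq G^*$ and with $\dim V$ minimal.
Lemma \ref{lem:poincare} applies, and gives $G=I$. After shrinking, we may assume that $U\cong\RR^{2n-4}$ and that the chart extends
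to a neighbourhood of $\overline U\x\overline B$. There, $\Sigma$ is the set $\{v=0\}$. So by (3) we can choose $\pi$ to be a diffeomorphism over a neighbourhood of
$\overline U\x(\partial B/I)$. Put
$$
W=\pi^{-1}\big(U\x(\overline B/I)\big).
$$
This is a smooth manifold with boundary $U\x P$.

If $n=2$, then $W$ is contractible by (c), which contradicts (a).
If $n\geq3$, let $M$ be the union of $E$ and the cone $\overline B/I$ along $P$. Gluing $U\x E$ to $W$ gives a smooth manifold
with a proper cell-like map onto $U\x M$. By (b) and (c), $U\x M$ is a topological manifold with a smooth structure.
By (d), its Kirby--Siebenmann class is dual to $U\x\{0\}$. This class takes the value $1$ on $[M]$, a contradiction.
\end{proof}

\begin{proof}[Proof that (4) implies (1) in dimension $4$]
There are finitely many points $x_i$ with $G\neq G^*$, and $X$ is a topological manifold away from them.
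Remove open conical neighbourhoods of these points, with links $L_i$, and call the result $X^\circ$.

For $j=2,3$ we have
$$
H^j(X)\cong H^j(X^\circ,\partial X^\circ)\cong H_{4-j}(X^\circ).
$$
Under this identification, the cap product with $[X]$ is the map $H_{4-j}(X^\circ)\to H_{4-j}(X)$ induced by the inclusion.
By (4), $X$ satisfies Poincar\'e duality, so these two maps are isomorphisms. It follows that
$\bigoplus_iH_1(L_i)\cong H_2(X,X^\circ)=0$. By Lemma \ref{lem:poincare}, each $x_i$ has isotropy group $I$.
In particular it is an isolated point of $\Sigma$.

Suppose that there is such a point, and let $C$ be a small closed cone around it. Choose $\pi$ as in (4) which is a
diffeomorphism near $\partial C$, and put $W=\pi^{-1}(C)$. As $\partial W=P$ is a homology sphere,
$H_j(W)$ injects into $H_j(\tilde X)\cong H_j(X)$ for $j=1,2$. This map factors through $H_j(C)=0$.
So $H_1(W)=H_2(W)=0$, which contradicts (a).
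\end{proof}

\section{Examples}\label{sec:examples}

\subsection*{Quotients by reflections}

Let a finite group $\Gamma$ act effectively by symplectomorphisms on a closed connected symplectic manifold $M$, and suppose that
every stabilizer is generated by elements whose fixed set has codimension $2$ at that point.
By Theorem \ref{thm:erase}, $M/\Gamma$ is a symplectic manifold, well defined up to symplectomorphism, and its
symplectic class pulls back to that of $M$. The stabilizers need not be abelian, the fixed hypersurfaces need not have normal crossings,
and $M$ need not be K\"ahler.

\subsection*{Icosahedral singularities along a torus}

The next construction replaces the singular locus by a bundle of Milnor fibres. The monodromy is chosen so that
the homology of the fibre does not survive in the total space.

\begin{proposition}\label{prop:twist}
Let $X$ be a compact symplectic $6$-orbifold whose isotropy set is a $2$-torus $T$, with isotropy group $I$
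and trivial symplectic normal orbibundle. Then every neighbourhood of $T$ supports a resolution that induces isomorphisms on
the fundamental group and on integral homology. If the underlying space of $X$ is simply connected, this resolution is a homotopy equivalence.
\end{proposition}

\begin{proof}
Apply the Moser argument of Proposition \ref{prop:normal} with the trivial connection. It identifies a neighbourhood
of $T$ with the symplectic product $(B_{3\rho}/I)\x T$, for $\rho$ as small as we wish. Write $T=\RR^2/\ZZ^2$ with area form $c\,dx\wedge dy$.

The manifold $E$ is the Milnor fibre of $\CC^2/I$. It is a Liouville filling of the standard contact structure on $P$, and
it is the plumbing of eight copies of $T^*S^2$. Let $(\widehat E,\omega_E)$ be its completion.
After scaling $\omega_E$, there are a compact domain $E_0\subset\widehat E$, containing the eight Lagrangian spheres in its interior,
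and a symplectomorphism
$$
\widehat E-E_0\cong(\CC^2-\overline{B}_\rho)/I .
$$

Let $\varphi$ be the product of the symplectic Dehn twists along the eight spheres \cite{Se}, supported in the interior of $E_0$.
By the Picard--Lefschetz formula, $\varphi$ acts on $H_2(\widehat E)\cong\ZZ^8$ as a Coxeter element of $E_8$.
Its characteristic polynomial is
$$
t^8+t^7-t^5-t^4-t^3+t+1 ,
$$
which takes the value $1$ at $t=1$. So $\varphi_*-1$ is invertible over $\ZZ$.

Let $W=(\widehat E\x\RR^2)/\ZZ^2$, where the two generators act by
$$
(z,x,y)\mapsto(\varphi(z),x+1,y),\qquad(z,x,y)\mapsto(z,x,y+1).
$$
The symplectic form $\omega_E+c\,dx\wedge dy$ descends to $W$. Outside a compact set, $W$ is the symplectic product
$\big((\CC^2-\overline B_\rho)/I\big)\x T$. We define $\tilde X$ by replacing $(B_{3\rho}/I)\x T$ with the corresponding part $W'$ of $W$.

Let $\kappa\colon\widehat E\to\CC^2/I$ collapse $E_0$ to the origin, act radially on its complement, and be the identity
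for radius at least $2\rho$. Then $\kappa\circ\varphi=\kappa$. So $\kappa$ induces a resolution $\pi\colon\tilde X\to X$.

The fibre $\widehat E$ is homotopy equivalent to a wedge of eight $2$-spheres. By the Wang sequence and the invertibility of
$\varphi_*-1$, the projection of the mapping torus of $\varphi$ to $S^1$ is an isomorphism on homology.
It is also an isomorphism on $\pi_1$. The same then holds for $W\to T$, and so for $\pi\colon W'\to(B_{3\rho}/I)\x T$.
The theorems of Mayer--Vietoris and Seifert--van Kampen give the first assertion, and Whitehead's theorem gives the second.
\end{proof}

\subsection*{A fibre product of elliptic surfaces}

\begin{proof}[Proof of Theorem \ref{thm:homotopy}]
We use a fibre product of the kind introduced by Schoen \cite{Sc}.
Let $S_1\to\CP^1$ be the Weierstrass model of the rational elliptic surface
$$
y^2=x^3+x+t .
$$
It has two nodal fibres. Its only singular point $p$ lies over $t=\infty$ and is of type $E_8$, that is, $\CC^2/I$.
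Let $S_2\to\CP^1$ be a smooth rational elliptic surface with a section, whose fibres over these three values are smooth. Define
$$
X=S_1\x_{\CP^1}S_2 .
$$
Over each point of $\CP^1$ at least one of the two projections is a submersion. So $X$ is a complex suborbifold of $S_1\x S_2$,
and it inherits an orbifold K\"ahler form. Its isotropy set is the torus $T=\{p\}\x F$, where $F$ is the fibre of $S_2$ over $\infty$.
Near $T$ the map $X\to S_1$ is an orbifold submersion with fibre $T$. Hence the normal orbibundle of $T$ is trivial.

We check that $X$ is simply connected. Since $X$ is normal, $\pi_1(X)$ is a quotient of the fundamental group of the union of the
smooth fibres of $X\to\CP^1$. That group is generated by loops in a section and by loops in a fibre $F_1\x F_2$.
The former bound in the section. The sections of $S_2$ and $S_1$ give copies of $S_1$ and $S_2$ in $X$, which contain $F_1$ and $F_2$ respectively.
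Both surfaces are simply connected, so the latter loops bound as well. Proposition \ref{prop:twist} now gives (2) for $n=3$.

By (b), $X$ is a topological manifold. By (d), its Kirby--Siebenmann class is dual to $[T]\in H_2(X;\ZZ_2)$.
The projection to $S_2$ sends $[T]$ to $[F]$, which is non-zero mod $2$ because $F$ meets a section once. This gives (1) for $n=3$.

For $n>3$ take $X\x\CP^{n-3}$ and the resolutions $\pi\x\mathrm{id}$. The Kirby--Siebenmann class is dual to
$[T\x\CP^{n-3}]$, which is again non-zero.
\end{proof}

\begin{remark}
These resolutions are homotopy equivalences, but not cell-like, as Theorem \ref{thm:main} requires.
Over a small disc in $T$ the resolution has eight new homology classes of degree $2$.
They become trivial only after one goes around the torus.
\end{remark}

\end{document}
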